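\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\db}{\overline{\partial}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ann}{Ann}

\allowdisplaybreaks

\begin{document}

\title[Hyperelliptic Jacobians and positive curvature]{On hyperelliptic Jacobians and positive holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32Q10, 53C55, 14C30, 14H60, 14J45}
\keywords{K\"ahler metrics, positive holomorphic sectional curvature, Fano manifolds, intermediate Jacobians, orthogonal bundles}

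\begin{abstract}
We prove that the Jacobian of every hyperelliptic curve is an intermediate Jacobian of a Fano manifold which carries a K\"ahler metric with positive holomorphic sectional curvature. The manifolds are explicit hypersurfaces in homogeneous spaces, and the metrics come from flat orthogonal bundles on a punctured sphere.
\end{abstract}

\maketitle

\section{Introduction}

Write $H$ for the holomorphic sectional curvature of a K\"ahler metric. It is a basic problem, going back to Hitchin \cite{Hitchin} and Yau \cite[Problem 67]{Yau}, to describe the compact K\"ahler manifolds with $H>0$. We are concerned here with how complicated the Hodge structure of such a manifold can be.

The general restrictions are the following. A compact K\"ahler manifold with $H>0$ is simply connected, by Tsukamoto \cite{Tsukamoto}. Yang \cite{Yang} showed that $h^{p,0}=0$ for all $p>0$ and that the manifold is projective and rationally connected. Rational connectedness in the projective case is due to Heier and Wong \cite{HW}.

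The known constructions produce much simpler cohomology than these restrictions require. The classical examples are the K\"ahler $C$-spaces and the Hirzebruch surfaces \cite{Hitchin}. The condition $H>0$ is preserved by products and small deformations, and Alvarez, Heier and Zheng \cite{AHZ} proved that it passes to projectivized vector bundles and Grassmannian bundles. Recently Zhang \cite{Zhang} established it for the compact K\"ahler quotients of $\CC^N$ by unitary groups acting freely on a moment level, and deduced it for all iterated point blow-ups of projective toric manifolds, in particular for all rational surfaces. Every one of these manifolds has $h^{p,q}=0$ for $p\neq q$. For the quotients, this follows from Kirwan's surjectivity theorem \cite{Kirwan}. We have found no example in the literature with any other kind of cohomology.

Our result is that curves of arbitrary genus occur in the cohomology of manifolds with $H>0$.

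\begin{theorem}\label{main_thm}
Let $C$ be any hyperelliptic curve of genus $g\geq 2$. Then there is a Fano manifold $X$ of dimension $(g^2+7g-2)/2$ which admits a K\"ahler metric with positive holomorphic sectional curvature, and for which
$$H^{4g-1}(X,\ZZ)\cong H^1(C,\ZZ)(1-2g)$$
as Hodge structures. In particular, the intermediate Jacobian of $X$ in degree $4g-1$ is isomorphic to the Jacobian of $C$.
\end{theorem}

The manifold is easy to write down. Put $r=2g+2$, and present $C$ as the double cover of $\PP^1$ branched at distinct points $a_1,\ldots,a_r\in\CC^*$. Let $U=\CC^r$ with its standard symmetric bilinear form $(\ ,\ )$, and let $A$ be the diagonal matrix with entries $a_i$. Let $S$ be one of the two connected families of maximal isotropic subspaces of $U$. Then
\begin{equation}\label{defX}
X=\{(F,[x],[y])\in S\times\PP(U)\times\PP(U):\ x\in F,\ \ (x,y)=0,\ \ (y,Ay)=0\}.
\end{equation}
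The curve enters the cohomology of $X$ through the following result of Reid \cite{Reid}; see also \cite{Donagi}.

\begin{fact}\label{reid}
The variety $Y=\{[y]\in\PP(U):(y,y)=(y,Ay)=0\}$ is smooth, and $H^{2g-1}(Y,\ZZ)\cong H^1(C,\ZZ)(1-g)$ as Hodge structures.
\end{fact}

There are simple hyperelliptic Jacobians in every dimension \cite{Zarhin}. So manifolds with $H>0$ can have simple intermediate Jacobians of arbitrarily large dimension. Taking products gives Hodge structures of every level.

\begin{corollary}
Let $M$ be a projective manifold which is the image of a product of hyperelliptic curves under a holomorphic map, for instance any abelian surface. Then each $H^k(M,\QQ)$ is, up to a Tate twist, a direct summand of a cohomology group of a Fano manifold with $H>0$.
\end{corollary}

Indeed, $H^k(M,\QQ)$ is a summand of $H^k(\prod C_j,\QQ)$. By the K\"unneth formula, a twist of the latter is a summand of a cohomology group of $\prod X_j\times(\PP^1)^N$ for large $N$, where $X_j$ is the manifold attached to $C_j$.

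The proof builds on two known ideas. The first is that the $L^2$ metric on a moduli space of stable bundles over a curve has $H\geq0$. This is due to Itoh \cite{Itoh}, and Kobayashi \cite[Theorem 7.6.38]{Kobayashi} explained it by K\"ahler reduction, which is also the tool used in \cite{Zhang}. The second is the correspondence between isotropic subspaces for a pencil of quadrics and orthogonal bundles on a hyperelliptic curve. This is due to Desale and Ramanan \cite{DR}, Ramanan \cite{Ramanan} and Bhosle \cite{Bhosle}; see \cite{BHL,Hitchin2} for recent accounts.

The difficulty is strict positivity, which fails for the obvious candidates. The moduli space of stable rank two bundles on $C$ with fixed determinant of odd degree contains Prym varieties as fixed loci of isometries \cite{NR}. Similarly, changing the signs of four coordinates is an involution of $Y$ with an elliptic curve as a fixed component. Fixed loci of isometries are totally geodesic, so neither space has an invariant metric with $H>0$. We use instead flat orthogonal bundles on a punctured sphere whose monodromy is a reflection at all punctures but two. A direction of zero curvature splits off a subbundle of rank two which absorbs at least four reflections. The other two monodromies are chosen so far apart that the remaining reflections cannot make up the difference between them.

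We close by noting what is left open. Our manifolds are rational, so they do not decide Yau's question whether $H>0$ implies unirationality. The use of reflections also confines the argument to hyperelliptic curves, and we do not know whether Theorem \ref{main_thm} has an analogue for every curve.

\section{Proof of Theorem \ref{main_thm}}

We keep the notation of \eqref{defX}. Projectivizations parametrize lines. An orthogonal bundle is a holomorphic vector bundle with a nondegenerate holomorphic symmetric bilinear form.

\subsection*{The manifold and its cohomology}
Let $\mathcal F$ be the tautological bundle of rank $g+1$ on $S$. Put $P=\PP(\mathcal F)$ and $Q=\{[y]:(y,Ay)=0\}$. Then $X$ is the hypersurface $(x,y)=0$ in $P\times Q$. The map from $P$ to the quadric $\{(x,x)=0\}$ is a fiber bundle with connected fibers. Hence at a singular point of $X$, the vector $y$ would be proportional to $x$, and $x$ to $Ay$. This makes $y$ an eigenvector of $A$, and no eigenvector lies on $Q$. So $X$ is smooth. It is connected, being a bundle with connected fibers over an ample divisor in a product of two quadrics. Its dimension is
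$$\frac{g(g+1)}2+g+2g-1=\frac{g^2+7g-2}{2}.$$

Let $f=c_1(\mathcal F^*)$, and let $\eta_x,\eta_y$ be the two hyperplane classes. Since $T_S=\Lambda^2\mathcal F^*$, we have $c_1(P)=(g-1)f+(g+1)\eta_x$. By adjunction,
$$c_1(X)=(g-1)f+g\,\eta_x+(2g-1)\eta_y,$$
which is ample. Thus $X$ is Fano. It is also rational, as it is generically a projective bundle over $S\times Q$.

To compute the odd cohomology we use the Cayley trick. Put $B=S\times Q$ and $Z=\{(F,[y])\in B:y\in F\}$. Then $Z$ is a fiber bundle over $Y$ whose fibers are smooth Schubert varieties of dimension $g(g-1)/2$ in $S$. So $Z$ is smooth of codimension $g+1$ in $B$. Since $F^\perp=F$, the projection
$$(P\times Q)\setminus X\longrightarrow B\setminus Z$$
is a bundle of affine spaces, and it identifies the integral cohomology of the two sides. Under this identification $H^*(P\times Q)$ and $H^*(B)$ have the same image, because $\eta_x=-\eta_y$ off $X$. Neither $P\times Q$ nor $B$ has odd cohomology. For odd $k$ the two Gysin sequences therefore give
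$$H^k(X)(-1)\cong\operatorname{coker}\big(H^{k+1}(B)\to H^{k+1}(B\setminus Z)\big)\cong H^{k-2g}(Z)(-g-1).$$
The integral cohomology of $S$ surjects onto that of any Schubert variety, and $Y$ has odd cohomology only in degree $2g-1$. By the Leray--Hirsch theorem, $H^{2g-1}(Z)\cong H^{2g-1}(Y)$. Together with Fact \ref{reid}, this yields the isomorphism in the theorem.

It remains to construct the metric.

\subsection*{A family of orthogonal bundles}
Fix $p=(F,[x],[y])\in X$. The constructions below depend holomorphically on $p$. On $\PP^1$ with affine coordinate $s$, let $W$ be the vector bundle whose local sections are the pairs $(u,w)$ of $U$-valued holomorphic functions satisfying, at $s=\infty$,
$$u=O(s^{-1}),\qquad u \bmod F=O(s^{-3}),\qquad w=O(s^{-1}).$$
If $F'$ is an isotropic complement of $F$, then
$$W\cong (F\otimes\OO(-1))\oplus(F'\otimes\OO(-3))\oplus(U\otimes\OO(-1)).$$
Equip $W$ with the symmetric form
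$$\beta\big((u,w),(u',w')\big)=s^4(u,u')+(u,w')+(w,u')+s^2(w,Aw').$$
At infinity it is holomorphic and nondegenerate: it pairs $s^{-1}F$ with $s^{-3}F'$, and $s^{-1}U$ with itself. Over $\CC$ it is a sum of $r$ blocks of size two, with determinants $a_is^6-1$. So $\det\beta$ has simple zeros on the set $\Delta$ of the $6r$ roots of $\prod(a_is^6-1)$, and no others. At a root of $a_is^6-1$ the radical is spanned by $(e_i,-s^4e_i)$, where $e_i$ is the $i$-th coordinate vector.

The vectors $(x,0)$ and $(0,y)$ span a subbundle $K\cong\OO(-1)^2$ of $W$. It is isotropic by \eqref{defX}. It never meets the radical, since $x$ is isotropic and $e_i$ is not. Hence $\beta:W\to K^*$ is surjective, and
$$V=K^\perp/K$$
is a vector bundle of rank $2r-4=4g$ with an induced form $\beta$. Its dual is $\Ann(K)/\beta(K)$, where $\Ann(K)\subset W^*$ is the annihilator. By the snake lemma, the cokernels of $\beta:V\to V^*$ and $\beta:W\to W^*$ are canonically the same sheaf $T$; compare \cite{Kuznetsov}. This sheaf has length one at each point of $\Delta$. Extending $\beta$ meromorphically to $V^*$ or to $W^*$ gives the same nondegenerate pairing on $T$, with values in meromorphic functions modulo holomorphic ones. Neither $T$ nor this pairing depends on $p$, because $(W,\beta)|_{\CC}$ does not.

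\begin{lemma}\label{sections}
We have $H^0(V)=0$. There is an identification of $H^0(T)$ with $\bigoplus_{j=0}^5Us^j$, independent of $p$, under which the image of $H^0(V^*)$ is
$$x^\perp\oplus x^\perp s\oplus Fs^2\oplus Fs^3\oplus y^\perp s^4\oplus y^\perp s^5.$$
\end{lemma}

\begin{proof}
The bundle $K$ has no cohomology. Therefore $H^0(V)=H^0(K^\perp)\subset H^0(W)=0$, and $H^0(V^*)=H^0(\Ann(K))$.

Write sections of $W^*$ as pairs $(\varphi,\psi)$, acting by $(\varphi,u)+(\psi,w)$. The global sections are the pairs
$$\varphi=\varphi_0+\varphi_1s+\varphi_2s^2+\varphi_3s^3,\qquad \psi=\psi_0+\psi_1s$$
with $\varphi_2,\varphi_3\in F$. Such a pair annihilates $K$ exactly when $\varphi_0,\varphi_1\in x^\perp$ and $\psi_0,\psi_1\in y^\perp$. The map $\beta$ sends $(u,w)$ to $(s^4u+w,\,u+s^2Aw)$. Hence $(\varphi,\psi)\mapsto\varphi-s^4\psi$ identifies $H^0(T)$ with $U[s]/(1-s^6A)U[s]$. As $A$ is invertible, this is the space of polynomials of degree at most five, and the lemma follows.
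\end{proof}

The group $\mu_6$ of sixth roots of unity acts on $W$, compatibly with its action on $\PP^1$, by
$$\zeta^*(u,w)(s)=\big(\zeta^2u(\zeta s),\ \zeta^{-2}w(\zeta s)\big).$$
It preserves $\beta$ and $K$. Let $\zeta=e^{\pi\sqrt{-1}/3}$. On the fiber of $W$ at $0$, its eigenvalues are $\zeta^2$ and $\zeta^{-2}$, each with multiplicity $r$. At infinity they are $\zeta,\zeta^{-1},-1$, with multiplicities $g+1,g+1,r$. On $K$ they are $\zeta^2,\zeta^{-2}$ at $0$ and $\zeta,-1$ at infinity. Removing the eigenvalues of $K$ and $K^*$, we obtain those on $V$:
\begin{equation}\label{spectra}
\begin{aligned}
\text{at }0:&\quad \zeta^2\ (2g\text{ times}),\quad \zeta^{-2}\ (2g\text{ times});\\
\text{at }\infty:&\quad \zeta\ (g\text{ times}),\quad \zeta^{-1}\ (g\text{ times}),\quad -1\ (2g\text{ times}).
\end{aligned}
\end{equation}

Next we remove the degeneracy of $\beta$. Let $\pi:\Sigma\to\PP^1$ be the smooth double cover $\tau^2=\prod(a_is^6-1)$, with ramification divisor $\Delta'$. The group $\Gamma=\mu_6\times\mu_2$ acts on $\Sigma$ by $(s,\tau)\mapsto(\zeta^j s,\pm\tau)$. The quotient is the projective line with coordinate $t=s^6$. The nontrivial stabilizers are $\mu_2$ over the points $t_i=1/a_i$, and $\mu_6$ over $0$ and $\infty$. At infinity this uses $\zeta^{3r}=1$.

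Define $E=\pi^*V^*\cap(\pi^*V)(\Delta')$, where $V\subset V^*$ by means of $\beta$. Near a point of $\Delta$ there is an orthogonal splitting $V=V'\oplus\OO e$, with $V'$ nondegenerate and $\beta(e,e)$ vanishing to first order, and then
$$E=\pi^*V'\oplus\OO\cdot e/\tau .$$
Thus $E=E_p$ is a $\Gamma$-equivariant orthogonal bundle on $\Sigma$, and $V=(\pi_*E)^{\mu_2}$. At each point of $\Delta'$, the group $\mu_2$ acts on the fiber by the reflection in the non-isotropic vector $e/\tau$.

\subsection*{Flat metrics and deformations}
We call a Hermitian metric $h$ on $E$ \emph{admissible} if it is flat and $\Gamma$-invariant, and $\beta:E\to E^*$ is an isometry. Such a metric exhibits $E$ as the complexification of a flat Euclidean bundle $E_\RR$. We will use the theorem of Narasimhan and Seshadri \cite{NS} in the following form.

\begin{fact}\label{ns}
Let $E_j$ be pairwise non-isomorphic stable bundles of degree zero on a compact Riemann surface. Then $\bigoplus E_j\otimes\CC^{m_j}$ admits flat Hermitian metrics, and these form the symmetric space $\prod GL(m_j,\CC)/U(m_j)$.
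\end{fact}

\begin{lemma}\label{flat}
The bundle $E$ has a unique admissible metric, and $H^0(\Sigma,\so(E))^\Gamma=0$.
\end{lemma}

\begin{proof}
First, every nonzero $\Gamma$-invariant isotropic subbundle $N\subset E$ has negative degree. Indeed, its fiber at a point of $\Delta'$ is isotropic and invariant under the reflection, so it lies in the fixed hyperplane. Therefore $N$ is the pullback of a subsheaf of $V$. That subsheaf is a sum of line bundles on $\PP^1$, and they are all negative because $H^0(V)=0$.

We deduce that $E$ is polystable, following the argument in \cite{Ramanan}. Let $L\subset E$ be a $\Gamma$-invariant subbundle, and put $N=L\cap L^\perp$, the intersection being taken as sheaves. The sum map $L\oplus L^\perp\to N^\perp$ has kernel $N$ and is generically surjective. A subbundle and its orthogonal have the same degree, so
$$2\deg L\leq2\deg N\leq0.$$
Moreover, $\deg L=0$ forces $N=0$ and $E=L\oplus L^\perp$. Applying this to the maximal destabilizing subbundle shows that $E$ is semistable. Applying it to the maximal polystable subbundle of degree zero shows that this subbundle is all of $E$.

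The group $\Gamma$ and the operation of taking the dual metric generate a finite group of isometries of the symmetric space in Fact \ref{ns}. By Cartan's theorem this group has a fixed point, which is an admissible metric.

Holomorphic sections of the flat unitary bundle $\so(E)$ are parallel. If there were a nonzero invariant one, there would be a nonzero real invariant one. Its eigenbundle for a nonzero eigenvalue would be invariant, isotropic and of degree zero, which is impossible. Finally, two admissible metrics differ by the exponential of an invariant parallel section of $\so(E)$, so they agree.
\end{proof}

The flat bundle $E_\RR$ descends to the punctured $t$-line $\PP^1\setminus\{0,t_1,\ldots,t_r,\infty\}$. For a standard system of loops, its monodromies $\rho_0,\rho_1,\ldots,\rho_r,\rho_\infty\in O(4g)$ satisfy
\begin{equation}\label{relation}
\rho_\infty\rho_0\rho_1\cdots\rho_r=1.
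\end{equation}
Here $\rho_1,\ldots,\rho_r$ are reflections, and $\rho_0,\rho_\infty$ have the eigenvalues listed in \eqref{spectra}.

\begin{lemma}\label{ks}
The Kodaira--Spencer map $T_pX\to H^1(\Sigma,\so(E_p))^\Gamma$ is an isomorphism for every $p\in X$.
\end{lemma}

\begin{proof}
Suppose that a tangent vector has zero image. Then the corresponding deformation of $E$ over $R=\CC[\epsilon]/(\epsilon^2)$ is trivialized by an equivariant isometry which is the identity modulo $\epsilon$. Taking $\mu_2$-invariant direct images, we get a trivialization of the deformation of $(V,\beta)$. This induces an automorphism of $T\otimes R$ which preserves the pairing and is the identity modulo $\epsilon$. At each point of $\Delta$ it is multiplication by some $c\in R$ with $c^2=1$ and $c\equiv1$ modulo $\epsilon$, so $c=1$. Hence the image of $H^0(V^*)$ in $H^0(T)$ is constant to first order. The computation in Lemma \ref{sections} is valid over $R$, and it shows that $F$, $[x]$ and $[y]$ are constant to first order. This proves injectivity.

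By Hodge theory, the target is isomorphic as a real vector space to the invariant part of $H^1$ of the local system $\so(E_\RR)$. The invariant parts of $H^0$ and $H^2$ vanish, by Lemma \ref{flat} and duality. These three groups are the cohomology of the invariant direct image of $\so(E_\RR)$ on the $t$-line. That sheaf is locally constant of rank $d=\dim O(4g)$ away from the $r+2$ punctures. Its stalk at a puncture is the Lie algebra of the centralizer of the monodromy. The centralizers are $O(4g-1)\times O(1)$ at each $t_i$, $U(2g)$ at $0$, and $U(g)\times O(2g)$ at $\infty$. So its Euler characteristic is
$$-rd+r\big(d-(4g-1)\big)+4g^2+\big(g^2+g(2g-1)\big)=-(g^2+7g-2).$$
The target therefore has the same dimension as $X$.
\end{proof}

\subsection*{The metric and its curvature}
By Lemma \ref{ks}, we may identify $T_pX$ with the space $\mathcal H_p$ of invariant harmonic $(0,1)$-forms with values in $\so(E_p)$. In a local coordinate $z$ on $\Sigma$ and a flat orthonormal frame, write $v=b\,d\overline z$, and let $dA$ be the Euclidean area element of $z$. We define a Hermitian metric $G$ on $X$ by
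$$G(v,\overline v)=\int_\Sigma\tr(bb^*)\,dA .$$
This is the minimum of the same integral over all representatives of the class of $v$. The next lemma is the version of the theorem of Itoh and Kobayashi that we need. We include a proof, since we require the equivariant setting and the case of equality.

\begin{lemma}\label{curvature}
The metric $G$ is K\"ahler and has $H\geq0$. If $H(v)=0$, then $[b,b^*]=0$ everywhere on $\Sigma$.
\end{lemma}

\begin{proof}
Fix $p$, and let $\partial+\db$ be the flat connection of $E=E_p$. All sections and forms below are $\Gamma$-invariant and take values in $\so(E)$. Since $H^0(\so(E))^\Gamma=0$, the inverse function theorem in H\"older spaces shows that
$$(\xi,\alpha)\longmapsto e^{\xi}\circ(\db+\alpha)\circ e^{-\xi},\qquad \alpha\in\mathcal H_p,$$
is a local biholomorphism onto the space of invariant orthogonal $\db$-operators near $\db$. By Lemma \ref{ks}, we can thus use $\alpha$ as a holomorphic coordinate on $X$ centered at $p$, in such a way that our family is given by $\db+\alpha$.

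For a self-adjoint section $\sigma$, consider the orthogonal connection
$$D_{\alpha,\sigma}=e^{\sigma/2}\circ(\db+\alpha)\circ e^{-\sigma/2}+e^{-\sigma/2}\circ(\partial-\alpha^*)\circ e^{\sigma/2}$$
on $E_\RR$. It is flat exactly when $h(e^\sigma\cdot,\cdot)$ is the admissible metric for $\db+\alpha$. As $\alpha$ is harmonic, the curvature at $\sigma=0$ is $-(\alpha\wedge\alpha^*+\alpha^*\wedge\alpha)$. The derivative of the curvature with respect to $\sigma$ at the origin is $\db\partial$, which is invertible on invariant sections. So the implicit function theorem gives a solution $\sigma(\alpha)$, smooth in $\alpha$. For $v\in\mathcal H_p$ and small $\epsilon\in\CC$, it satisfies
\begin{equation}\label{expansion}
\sigma(\epsilon v)=|\epsilon|^2\sigma_2+O(|\epsilon|^3),\qquad
\frac{\partial^2\sigma_2}{\partial z\,\partial\overline z}=[b,b^*].
\end{equation}

We check closedness as in \cite{AB}. Pull back the constant two-form $\int_\Sigma\tr(\theta\wedge\theta')$ on the space of connections by the map $\alpha\mapsto D_{\alpha,\sigma(\alpha)}$. The result is smooth and closed. A derivative of this family of flat connections is a closed real one-form, whose $(0,1)$-part represents the Kodaira--Spencer class. By Stokes' theorem it may be replaced by its harmonic representative $v-v^*$. Hence the pullback is a nonzero constant multiple of the fundamental form of $G$, and $G$ is smooth and K\"ahler.

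Now let $v\neq0$, and let $\ell(\epsilon)|d\epsilon|^2$ be the metric induced by $G$ on the disk $\alpha=\epsilon v$. At every point of this disk, the Kodaira--Spencer class of $\partial/\partial\epsilon$ is represented by $v$. By the minimizing property of harmonic forms and \eqref{expansion}, with $\sigma=\sigma(\epsilon v)$,
\begin{eqnarray*}
\ell(\epsilon)&\leq&\int_\Sigma\tr\big(e^{\sigma}b\,e^{-\sigma}b^*\big)\,dA\\
&=&\ell(0)+|\epsilon|^2\int_\Sigma\tr\big(\sigma_2[b,b^*]\big)\,dA+O(|\epsilon|^3)\\
&=&\ell(0)-c\,|\epsilon|^2+O(|\epsilon|^3),
\end{eqnarray*}
where $c=\int_\Sigma|\partial\sigma_2/\partial z|^2\,dA$. It follows that $d\ell(0)=0$ and $-\ell_{\epsilon\overline\epsilon}(0)\geq c$. Holomorphic sectional curvature does not increase on passing to a complex submanifold, so the curvature tensor of $G$ satisfies
$$R_{v\overline vv\overline v}\geq-\ell_{\epsilon\overline\epsilon}(0)\geq c\geq0.$$
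If $H(v)=0$, then $c=0$. So $\partial\sigma_2=0$, and $[b,b^*]=0$ by \eqref{expansion}.
\end{proof}

\subsection*{Strict positivity}
Suppose that $v\in\mathcal H_p$ is nonzero and $H(v)=0$. The adjoint $v^*$ is an invariant holomorphic one-form with values in $\so(E)$, so it descends to the punctured $t$-line. On a small disk there, write $v^*=\Phi(t)\,dt$ in a flat orthonormal frame. By Lemma \ref{curvature}, each $\Phi(t)$ is normal.

The commutator $[\Phi(t),\Phi(t')^*]$ is holomorphic in $t$, antiholomorphic in $t'$, and zero on the diagonal. So it vanishes identically. A normal matrix is a polynomial in its adjoint. Hence the matrices $\Phi(t)$ commute with each other, and a single constant basis diagonalizes all of them. We obtain a decomposition
$$\CC^{4g}=\bigoplus_\lambda L_\lambda$$
into constant subspaces, indexed by the distinct eigenvalues $\lambda$ of $v^*$. These eigenvalues are holomorphic one-forms on the disk. Since $\Phi$ is skew-symmetric, $\beta(L_\lambda,L_\mu)=0$ unless $\mu=-\lambda$, and $L_{-\lambda}$ is dual to $L_\lambda$. Analytic continuation along a loop permutes the forms $\lambda$, and the monodromy permutes the spaces $L_\lambda$ in the same way. Fix an eigenvalue $\lambda\neq0$.

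The monodromy $\rho_0$ preserves every $L_\mu$. Otherwise, having order three, it would permute three of them cyclically and so have a nonzero fixed vector, contrary to \eqref{spectra}.

Suppose that a reflection $\rho_i$ carries $L_\lambda$ to a different space $L_\mu$. Then $\mu\neq0$, so both spaces are isotropic. The map $\rho_i-1$ has rank one and is injective on $L_\lambda$, so $\dim L_\lambda=1$. Its image is a non-isotropic line in $L_\lambda\oplus L_\mu$, so $\mu=-\lambda$. The same reasoning applies to $-\lambda$.

The loops around $0,t_1,\ldots,t_r$ generate the fundamental group. Consequently $\lambda^2$ is a single-valued holomorphic quadratic differential on the punctured line, and $\Pi=L_\lambda\oplus L_{-\lambda}$ is a nondegenerate subspace invariant under the monodromy. Since $v$ is square integrable, $\lambda^2$ is integrable and has at most simple poles. Around each pole, $\lambda$ changes sign. A nonzero meromorphic quadratic differential on $\PP^1$ has degree $-4$, so there are at least four poles. The point $0$ is not one of them. Thus some $t_i$ is a pole, and $\Pi$ is a plane.

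The point $\infty$ is not a pole either. Indeed, an isometry of $\Pi$ which exchanges its two isotropic lines has the eigenvalue $1$, and $\rho_\infty$ does not. So at least four of the reflections exchange $L_\lambda$ and $L_{-\lambda}$. Their $(-1)$-eigenlines lie in $\Pi$, and they act trivially on $\Pi^\perp$. It follows that the vectors fixed by all of $\rho_1,\ldots,\rho_r$ form a subspace of codimension at most
$$r-4=2g-2$$
in $\Pi^\perp$.

Let $M_1$ be the sum of the eigenspaces of $\rho_\infty$ for $\zeta$ and $\zeta^{-1}$, and let $M_2$ be its eigenspace for $-1$. By \eqref{spectra}, these spaces have dimension $2g$ and are orthogonal to each other. Since $\rho_\infty$ acts on $L_\lambda$ and $L_{-\lambda}$ by mutually inverse scalars, $\Pi$ is contained in one of $M_1,M_2$. The other one, which we call $M$, is then contained in $\Pi^\perp$. As $2g>2g-2$, there is a unit vector $\xi\in M$ fixed by all the reflections. By \eqref{relation},
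$$\rho_0\xi=\rho_\infty^{-1}\xi.$$
But \eqref{spectra} gives
$$\operatorname{Re}h(\rho_0\xi,\xi)=-\tfrac12,\qquad
\operatorname{Re}h(\rho_\infty^{-1}\xi,\xi)=\begin{cases}\ \tfrac12&\text{if }M=M_1,\\ -1&\text{if }M=M_2.\end{cases}$$
This is a contradiction. Hence $G$ has $H>0$, and Theorem \ref{main_thm} is proved.

\end{document}
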